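\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem,array,cite}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}
\setlist{topsep=3pt,partopsep=0pt,itemsep=1pt,parsep=0pt}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Construction}[Theorem]{Construction}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short construction of optimal two-dimensional\\ optical orthogonal codes of weight three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shan, Wang, Chang and Wang recently determined the largest size of a two-dimensional
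$(m\times n,3,1)$ optical orthogonal code for all $m$ and $n$. We give a short proof of their
theorem. We combine simple codes on at most four rows and shift them, along a spanning tree,
so that their unused differences form further codewords. The only results quoted are the
existence of extended Skolem sequences and of maximum triangle packings of complete graphs.
No tables of sporadic codes are needed.
\end{abstract}

\section{Introduction}

Optical orthogonal codes supply the signatures of the users in optical code-division multiple
access \cite{csw,yk}. In the two-dimensional setting a signature is an $m\times n$
$(0,1)$-matrix, which we identify with its support. Write $I_m=\{0,1,\ldots,m-1\}$, and for
$A\subseteq I_m\times\Z_n$ and $\tau\in\Z_n$ put $A+\tau=\{(a,x+\tau):(a,x)\in A\}$.

\begin{Definition}\label{def}
A \emph{$2$-D $(m\times n,3,1)$-OOC}, or briefly a \emph{code}, is a family of $3$-subsets of
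$I_m\times\Z_n$, called \emph{codewords}, such that $|A\cap(B+\tau)|\leq1$ for all codewords
$A,B$ and all $\tau\in\Z_n$, unless $A=B$ and $\tau=0$.
\end{Definition}

The maximum number of codewords is denoted by $\Phi(m\times n,3,1)$, and a code of this size
is \emph{optimal}. The Johnson bound \cite{yk} says that $\Phi(m\times n,3,1)$ is at most
\[
J=J(m\times n,3,1)=\left\lfloor\frac m3\left\lfloor\frac{mn-1}{2}\right\rfloor\right\rfloor .
\]
Chee \cite{chee} has shown that the Johnson bound is asymptotically sharp for every fixed
weight. For weight three the exact value is known. The case $m=1$ goes back to Brickell and Wei
\cite{bw} and to Chung, Salehi and Wei \cite{csw}. Cao and Wei \cite{cw} found all parameters
of codes of size $m(mn-1)/6$, and Wang, Shan and Yin \cite{wsy} treated every odd $n$.
Shan, Wang, Chang and Wang \cite{swcw} then settled even $n$, arriving at the following theorem.

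\begin{Theorem}[\cite{swcw}]\label{main}
For all positive integers $m$ and $n$ we have $\Phi(m\times n,3,1)=J(m\times n,3,1)-\mu$, where
\[
\mu=\begin{cases}
1,&\text{if } n=1 \text{ and } m\equiv5\pmod 6;\\
 &\text{or } n=4 \text{ and } m\equiv4\pmod 6;\\
 &\text{or } n=2 \text{ and } m\equiv5,8\pmod{12};\\
 &\text{or } n \text{ is even and } mn\equiv14,20\pmod{24};\\
 &\text{or } n \text{ is even, } 3\mid m \text{ and } mn\equiv6,12\pmod{24};\\
0,&\text{otherwise.}
\end{cases}
\]
\end{Theorem}

The proof in \cite{swcw} relies on the earlier cases, on existence theorems for several kinds
of cyclic and holey group divisible designs, and on seven appendices of explicit codewords.
The purpose of this paper is to prove all of Theorem~\ref{main}, including odd $n$ and $m=1$,
from two classical results, stated below as Lemmas~\ref{skolem} and~\ref{packing}.

The main difficulty arises for even $n$. The natural codes on two or three rows then leave a
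few differences unused, and these losses accumulate as $m$ grows. Our observation is that the
small codes can be shifted independently of each other. If their unused differences are
grouped into triangles so that a certain graph is connected, suitable shifts turn all these
triangles, with at most one exception, into codewords (Construction~\ref{tree}). The grouping
does not depend on $n$, and it comes from two copies of the triple system constructions of
Bose \cite{bose} and Skolem \cite{skolem}. From \cite{swcw} we retain the parity argument for
the upper bound, the use of extended Skolem sequences on two rows, and the plan of filling a hole.

Section~2 translates codes into the language of graphs, and Section~3 proves the upper bound.
Section~4 collects the codes on at most four rows. Section~5 assembles them into codes with a
hole of at most two rows. Theorem~\ref{main} is deduced in Section~6.

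\section{Graph-theoretic description}

We phrase the method of pure and mixed differences \cite{bose} in terms of gain graphs, also
called voltage graphs \cite{gt}. The elements of $I_m$ are \emph{rows}, and we relabel them
freely. Intervals $[x,y]$ consist of integers, and throughout
\[
h=\lfloor (n-1)/2\rfloor=3s+\rho\quad\text{with }\rho\in\{0,1,2\},\qquad \kappa=\lceil n/4\rceil .
\]

Let $G=G(m,n)$ be the following multigraph on the rows. Distinct rows $a,b$ are joined by $n$
edges, one of each \emph{gain} $g\in\Z_n$ from $a$ to $b$; the same edge has gain $-g$ from
$b$ to $a$. Each row carries $h$ loops, one of each \emph{length} $d\in[1,h]$. Loops count as
edges. For $a\neq b$, the pair $\{(a,x),(b,y)\}$ \emph{covers} the edge of gain $y-x$ from $a$
to $b$. The pair $\{(a,x),(a,y)\}$ covers the loop of length $d$ at $a$ if $y-x=\pm d$, and
covers nothing if $y-x=n/2$.

Two pairs cover the same edge only if they are translates of each other, and conversely. The
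pairs that cover nothing are those fixed by a nonzero translation. So Definition~\ref{def}
says that all pairs inside codewords cover edges, and no edge is covered twice. A \emph{code
on} a subgraph $X$ of $G$ is a code covering only edges of $X$. Its \emph{leave} is the set of
uncovered edges of $X$.

We write $\langle a,b,c\rangle$ for the subgraph of all non-loop edges among the rows $a,b,c$,
and similarly for four rows. We write $a\to b$ for the subgraph consisting of all loops at $a$
and all edges between $a$ and $b$. A \emph{digon} is a pair of parallel non-loop edges. The
gain of a digon or triangle, traversed in a chosen direction, is the sum of the gains along it.

\begin{Remark}\label{basic}
The following facts will be used repeatedly.
\begin{enumerate}[label=(\arabic*)]
\item A triangle of gain $0$ is the set of edges covered by a codeword.
\item Suppose that two edges from $b$ to $a$ have gains $p,q$, where $p-q=\pm d$ and
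$d\in[1,h]$. The codeword $\{(b,0),(a,p),(a,q)\}$ covers them and the loop of length $d$ at
$a$. The codeword $\{(a,0),(b,-p),(b,-q)\}$ covers them and the loop of length $d$ at $b$.
\item We may \emph{shift} a code on $\langle a,b,c\rangle$ or $a\to b$ by adding a constant
$t_z$ to all second coordinates in each row $z$. This gives a code on the same subgraph, and
adds $t_z-t_y$ to all gains from $y$ to $z$. Hence a leave consisting of one non-loop edge can
be moved to any parallel edge. A leave that is a digon or a triangle can be moved to any other
one with the same rows and the same gain.
\end{enumerate}
\end{Remark}

\section{Upper bounds for weight three}

Let $e$ be the number of edges of $G$. Put $\varepsilon=m/2$ if $m$ is even and $n$ is odd,
and $\varepsilon=0$ otherwise.

\begin{Lemma}\label{count}
We have $J=\lfloor(e-\varepsilon)/3\rfloor$, and every code has at most $J$ codewords. If
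$\varepsilon=0$, all degrees in its leave are even. A code has $J$ codewords if its leave has
at most $\varepsilon+2$ edges, and at least $J-1$ codewords if its leave has at most
$\varepsilon+5$ edges.
\end{Lemma}

\begin{proof}
Every row has degree $(m-1)n+2h$ in $G$. This is $mn-1$ for odd $n$ and $mn-2$ for even $n$,
so $e-\varepsilon=m\lfloor(mn-1)/2\rfloor$. A codeword contributes an even amount to every
degree. Thus the degrees in a leave $L$ are all even if $\varepsilon=0$ and all odd otherwise,
and in both cases $|L|\geq\varepsilon$. The code has $(e-|L|)/3$ codewords, and the assertions
follow.
\end{proof}

For even $n$, call a set of edges \emph{even} or \emph{odd} according to the parity of the sum
of its gains and lengths. This does not depend on the directions of the edges.

\begin{Lemma}\label{parity}
Let $n$ be even. The leave of a code on $X$ has the same parity as $X$. The graph $G(m,n)$ is
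odd if and only if $mn\equiv4,6\pmod 8$.
\end{Lemma}

\begin{proof}
Each codeword covers an even set, since $(y-x)+(z-y)+(x-z)=0$. The number of odd edges of $G$
is $\binom m2\frac n2+m\lfloor n/4\rfloor$. For $n\equiv0,2,4,6\pmod 8$ this has the parity of
$0$, $\binom m2$, $m$, $\binom{m+1}2$ respectively, which gives the second assertion.
\end{proof}

\begin{Lemma}\label{upper}
$\Phi(m\times n,3,1)\leq J-\mu$.
\end{Lemma}

\begin{proof}
Suppose that $\mu=1$ and that some code has $J$ codewords. Here $\varepsilon=0$, so the leave
$L$ has even degrees, and $|L|$ is the remainder of $e$ modulo $3$.

If $n=1$ and $m\equiv5\pmod6$, then $|L|=1$. So $L$ is a loop, but $G$ has no loops.
If $n=4$ and $m\equiv4\pmod 6$, then $|L|=1$ and $L$ is a loop of length $1$.
If $n=2$ and $m\equiv5,8\pmod{12}$, then $|L|=2$ and $G$ has no loops, so $L$ is a digon whose
edges have gains $0$ and $1$. In these two cases $L$ is odd and $G$ is even.
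In the last two cases of the theorem $L$ is empty and $G$ is odd. Each of these four cases
contradicts Lemma~\ref{parity}.
\end{proof}

\section{Auxiliary codes}

\subsection{Two classical results}

A \emph{$k$-extended Skolem sequence} of order $t$ is a partition of $[1,2t+1]\setminus\{k\}$
into pairs $\{p_i,q_i\}$ with $q_i-p_i=i$ for $1\leq i\leq t$. We allow the trivial case $t=0$.

\begin{Lemma}[\cite{baker}]\label{skolem}
For $k\in[1,2t+1]$, a $k$-extended Skolem sequence of order $t$ exists if and only if
$k\equiv\lfloor t/2\rfloor+1\pmod2$.
\end{Lemma}

\begin{Lemma}[\cite{sch}; see {\cite[Chapter 4]{lr}}]\label{packing}
The complete graph $K_m$ has a set of edge-disjoint triangles whose uncovered edges form
\begin{enumerate}[label=\textup{(\arabic*)}]
\item the empty graph, if $m\equiv1,3\pmod 6$;
\item a perfect matching, if $m\equiv0,2\pmod6$;
\item a star $K_{1,3}$ and a perfect matching of the other vertices, if $m\equiv4\pmod6$;
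\item a $4$-cycle, if $m\equiv5\pmod6$.
\end{enumerate}
\end{Lemma}

\subsection{Codes on one row}

The next lemma is the usual passage from Skolem sequences to difference triples.

\begin{Lemma}\label{one}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $n\not\equiv14,20\pmod{24}$, there is a code on $G(1,n)$ whose leave consists of
$\rho$ loops. When $\rho=2$ their lengths are $d_1=s+1$ and $d_2\in\{h-1,h\}$, where
$d_2\equiv\kappa\pmod2$ if $n$ is even.
\item If $\rho=0$ and $s\geq1$, there is a code on $G(1,n)$ whose leave consists of three
loops, two of which have lengths $h-1$ and $h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Given $w\geq t\geq0$, take a $k$-extended Skolem sequence of order $t$ with
$k\in\{2t,2t+1\}$. Let $C(t,w)$ consist of the triples $\{0,p_i+w,q_i+w\}$, $1\leq i\leq t$.
Their positive differences are the elements of
$[1,t]\cup([w+1,w+2t+1]\setminus\{w+k\})$, each occurring once.

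(1) For $\rho=1$ use $C(s,s)$. For $\rho=2$ use $C(s,s+1)$, which leaves $s+1$ and
$d_2=s+1+k$. If moreover $n$ is even, then $n=6s+6$ and
$\kappa=s+2+\lfloor s/2\rfloor\equiv d_2\pmod 2$. For $\rho=0$ use $C(s,s)$. If $k=2s+1$, its
differences fill $[1,3s]$. If $k=2s$, then $s\equiv2,3\pmod4$, so the hypothesis excludes
$n=6s+2$. Hence $n=6s+1$, and the difference $3s+1$ covers the missing length $3s$.

(2) Use $C(s-1,s-1)$.
\end{proof}

Restricting the translations to a subgroup, as in \cite{am}, gives the following.

\begin{Corollary}\label{cyclic}
If $mn\equiv1\pmod6$, or if $n$ is even and $mn\equiv2,8\pmod{24}$, then there is a code on
$G(m,n)$ with empty leave.
\end{Corollary}

\begin{proof}
Lemma~\ref{one}(1) gives a code on $G(1,mn)$ with empty leave. The translates of its codewords
contain each pair of $\Z_{mn}$ once, except for pairs of difference $mn/2$. Identify
$(a,x)\in I_m\times\Z_n$ with $a+mx\in\Z_{mn}$, and take the translates of all codewords by
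$0,1,\ldots,m-1$.
\end{proof}

\subsection{Codes on two, three and four rows}

In this subsection $n$ is even, so that $h=n/2-1$ and $\kappa=\lfloor h/2\rfloor+1$. Put
\[
S=\{k\in\Z_n\setminus\{0\}:k\equiv\kappa\pmod2\}.
\]
If $\kappa$ is odd, $S$ consists of all odd residues. If $\kappa$ is even, then $n\geq6$, and
$S$ consists of the nonzero elements of the group $2\Z_n$, whose order is at least $3$. In
both cases
\begin{equation}\label{sumset}
S=-S\qquad\text{and}\qquad S+S=2\Z_n .
\end{equation}

Part (1) of the next lemma is a device from \cite{swcw}. Part (2) shows that any spare loop
can be used to reverse a parity.

\begin{Lemma}\label{two}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For each $k\in S$ there is a code on $a\to b$ whose leave is a digon of gain $k$.
\item Let $n\geq6$ and let $\ell$ be a loop at $b$. There is a code on $(a\to b)\cup\{\ell\}$
whose leave consists of one loop and a digon whose gain has the parity of $\kappa+1$.
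\end{enumerate}
\end{Lemma}

\begin{proof}
Identify the edges from $b$ to $a$ with their gains. By Remark~\ref{basic}(2), two residues
with difference $d$ form a codeword with the loop of length $d$ at either row.

(1) Use the pairs of a $k$-extended Skolem sequence of order $h$ with the loops at $a$. The
residues $0$ and $k$ remain.

(2) Start with the pairs
\[
\{-j,j\}\quad(1\leq j\leq\kappa-1),\qquad
\{\kappa+j,\,n-\kappa+1-j\}\quad(1\leq j\leq n/2-\kappa).
\]
The first family partitions $[1-\kappa,\kappa-1]\setminus\{0\}$ and uses the even loops at
$a$. The second partitions $[\kappa+1,n-\kappa]$ and uses the odd loops at $a$. The residues
$0$ and $\kappa$ remain. Let $d$ be the length of $\ell$, and note that
$d\leq h\leq\min\{n-2\kappa,\,2\kappa-1\}$.
\begin{itemize}
\item If $d$ is even, delete the pair containing $\kappa+d$, and use $\{\kappa,\kappa+d\}$ with $\ell$.
\item If $d$ is odd and $d\neq\kappa$, delete the pair containing $\kappa-d$, and use
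$\{\kappa-d,\kappa\}$ with $\ell$.
\item If $d$ is odd and $d=\kappa$, delete the pair $\{-1,1\}$, and use $\{0,\kappa\}$ with $\ell$.
\end{itemize}
In each case the leave consists of a digon and a loop at $a$ whose length has the parity of
$d+1$. By Lemma~\ref{parity} the whole leave has the parity of $\kappa+d$, so the digon has
the parity of $\kappa+1$.
\end{proof}

The last two ingredients are well known. They are a near-transversal of the cyclic Latin
square (cf.\ \cite{hall}) and a cyclic group divisible design with four groups
(cf.\ \cite{gjl}). We give formulas for both.

\begin{Lemma}\label{three}
There is a code on $\langle a,b,c\rangle$ whose leave is a triangle of gain $n/2$.
\end{Lemma}

\begin{proof}
Take $\{(a,0),(b,j),(c,2j)\}$ for $0\leq j<n/2$, and $\{(a,0),(b,j),(c,2j+1)\}$ for
$n/2\leq j\leq n-2$. The uncovered gains are $-1$ from $a$ to $b$, $n/2$ from $b$ to $c$, and
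$1$ from $c$ to $a$.
\end{proof}

\begin{Lemma}\label{four}
There is a code on $\langle 1,2,3,4\rangle$ with empty leave that has a codeword on each three
of the four rows.
\end{Lemma}

\begin{proof}
For $0\leq j<n/2$ take
\[
\begin{array}{ll}
\{(1,j),(2,-j),(3,0)\},&\{(1,0),(3,n/2-j),(4,j+1)\},\\[2pt]
\{(1,j),(2,-j-1),(4,0)\},&\{(2,0),(3,-j-1),(4,n/2+j+1)\}.
\end{array}
\]
The gains covered are shown below. In each column they run once through $\Z_n$.
\[
\begin{array}[b]{c|c|c|c|c|c}
2\text{ to }1&3\text{ to }1&4\text{ to }1&3\text{ to }2&4\text{ to }2&3\text{ to }4\\\hline
2j&j&j&-j&-j-1&n/2+2j+1\\
2j+1&n/2+j&-j-1&j+1&n/2-j-1&n/2+2j+2
\end{array}\qedhere
\]
\end{proof}

\section{Constructions for codes with holes}

Throughout this section $n$ is even.

\subsection{A spanning tree construction}

Suppose that a subgraph $X$ of $G$ is partitioned into edge-disjoint \emph{pieces} of the
following kinds. Each piece has a \emph{remainder}.
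\begin{itemize}
\item A \emph{triple piece} is a subgraph $\langle a,b,c\rangle$. Its remainder is a triangle on $a,b,c$.
\item An \emph{arrow} is a subgraph $a\to b$. Its remainder is a digon on $a,b$.
\item A \emph{fixed piece} is a subgraph together with a chosen code on it. Its remainder is
the leave of that code.
\end{itemize}
Triple pieces and arrows are called \emph{free}, because the gains in their remainders are not
yet specified. Let $M$ be the multigraph formed by all the remainders, and suppose that its
edges are partitioned into a family $\mathcal T$ of triangles.

The \emph{link graph} $\Gamma$ has as its nodes the free pieces and the members of
$\mathcal T$. Each edge in the remainder of a free piece gives a \emph{link} between that
piece and the triangle of $\mathcal T$ containing the edge.

\begin{Construction}\label{tree}
Suppose that $\Gamma$ is connected and that there are at least three arrows.
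\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a code on $X$ whose leave is empty if $X$ is even, and is a triangle if $X$ is odd.
\item Let $n\geq6$, let $a\to b$ be one of the arrows, and let $\ell\notin X$ be a loop at $b$.
Then there is a code on $X\cup\{\ell\}$ whose leave is a single loop.
\end{enumerate}
\end{Construction}

\begin{proof}
(1) Each node of $\Gamma$ corresponds to a digon or triangle of $M$. Choose a direction around
it, and call its gain the gain of the node. Give each node a \emph{target}: $0$ for a member
of $\mathcal T$, $n/2$ for a triple piece, and an arbitrary $k_D\in S$ for an arrow $D$.

Fix a spanning tree of $\Gamma$ rooted at some $T\in\mathcal T$. Give gain $0$ to those edges
of $M$ that correspond to links outside the tree. Now treat the nodes other than $T$, children
before parents. When a node is reached, exactly one of its edges has no gain yet, namely the
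edge linking it to its parent. Choose this gain so that the node meets its target.

A change of $\delta$ in one target changes the gains along the path from that node to $T$ by
$\pm\delta$, and changes nothing else. So the resulting gain of $T$ has the form
\begin{equation}\label{root}
g(T)=\gamma+\sum_D\pm k_D,
\end{equation}
where $\gamma$ and the signs do not depend on the $k_D$.

By Lemmas~\ref{two}(1) and~\ref{three} and Remark~\ref{basic}(3), every free piece has a code
whose leave is its remainder with the gains just chosen. Take these codes, the codes on the
fixed pieces, and one codeword for each triangle of $\mathcal T\setminus\{T\}$. The result is
a code on $X$ with leave $T$. If $X$ is odd, we are done. If $X$ is even, then $g(T)$ is even
by Lemma~\ref{parity}. By \eqref{sumset} we can then choose two of the $k_D$ afresh so that
\eqref{root} vanishes. Now $T$ also gives a codeword.

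(2) If $X$ is even, the code from (1) leaves only $\ell$. Let $X$ be odd, so that
\eqref{root} is odd. Add $\ell$ to the arrow $a\to b$ and use Lemma~\ref{two}(2) there, taking
the gain of its digon as the target of this arrow. This code can be shifted as before. One
target has changed parity, so \eqref{root} is now even, and we make it vanish using two other
arrows. Only the loop left by Lemma~\ref{two}(2) is uncovered.
\end{proof}

\begin{Example}
The graph $G(3,6)$ is the union of the arrows $i\to i+1$, $i\in\Z_3$. On $i\to i+1$, the
codewords $\{(i+1,0),(i,4),(i,5)\}$ and $\{(i+1,0),(i,1),(i,3)\}$ leave the gains $0$ and $2$
from $i+1$ to $i$. The three digons regroup into two triangles, of gains $0+0+0$ and $2+2+2$.
Both are zero in $\Z_6$, so we obtain $J=8$ codewords.
\end{Example}

\subsection{Holes of at most two rows}

Write $m=3u+r$ with $r\in\{0,1,2\}$. Choose a set of $r$ rows, called the \emph{hole}, and
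denote it by $\emptyset$, $\{\infty\}$ or $\{\infty,\infty'\}$. The edges inside the hole,
including loops, form a copy of $G(r,n)$. From now on $X$ consists of all other edges of $G$.

\begin{Lemma}\label{hole}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is a code on $X$ whose leave is empty if $X$ is even, and is a triangle if $X$ is odd.
\item If $r\geq1$, $n\geq6$ and $\ell$ is a loop at $\infty$, there is a code on
$X\cup\{\ell\}$ whose leave is a single loop.
\end{enumerate}
\end{Lemma}

\begin{proof}
This is trivial for $u=0$. For $u\geq1$ we set up Construction~\ref{tree}.

\medskip\noindent\emph{Two families of triples.}
Label the rows outside the hole by $x_i$, where $x\in\Z_u$ and $i\in\Z_3$, and call $i$ the
\emph{level} of $x_i$. Define a permutation $\sigma$ of $\Z_u=\{0,\ldots,u-1\}$ by
$\sigma(2j)=j$ and $\sigma(2j+1)=j+\lceil u/2\rceil$. Let $(c_0,c_1,c_2)$ be $(1,1,-2)$ for
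odd $u$ and $(1,1,1)$ for even $u$. Thus each $c_i$ generates $\Z_u$. For each pair $\{x,y\}$
of distinct elements of $\Z_u$ and each $i$, put
\[
P_i(x,y)=\{x_i,\,y_i,\,\sigma(x+y)_{i+1}\},\qquad
Q_i(x,y)=\{x_i,\,y_i,\,\sigma(x+y+c_i)_{i+1}\}.
\]
The $P$-triples are those of the Bose and Skolem constructions \cite[Chapter 1]{lr}. They
contain each pair of rows outside the hole exactly once, except for the pairs
$x_i\,\sigma(2x)_{i+1}$. Let $H$ be the graph formed by these missing pairs. Likewise the
$Q$-triples miss exactly the pairs $x_i\,\sigma(2x+c_i)_{i+1}$, which form a graph $H'$. If
$u\geq2$, then $H$ and $H'$ have no pair in common. We divide the rows outside the hole into
\emph{cells} as follows.
\begin{itemize}
\item Let $u$ be odd, so that $\sigma(z)=z/2$ in $\Z_u$. For each $x\in\Z_u$, the three rows
$a_i=x_i$ form a cell. The graph $H$ consists of the pairs $a_ia_{i+1}$ of all cells. Since
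$c_0+c_1+c_2=0$, the graph $H'$ consists of $u$ disjoint triangles, each meeting all levels.
\item Let $u$ be even. For each $0\leq x<u/2$, the six rows $a_i=x_i$ and $b_i=(x+u/2)_i$ form
a cell. The graph $H$ consists of the pairs $a_ia_{i+1}$ and $b_ia_{i+1}$ of all cells, and
$H'$ consists of the pairs $a_ib_{i+1}$ and $b_ib_{i+1}$.
\end{itemize}

\noindent\emph{Pieces and triangles.}
Take a triple piece on every $P$-triple. What is left of $X$ consists of the loops outside the
hole, the edges on the pairs of $H$, and the edges between the hole and the cells. Partition
this as in the second column of the table below, where entries are taken for all cells and all
$i\in\Z_3$. The fixed pieces in the table are the following.
\begin{itemize}
\item $F_1$ is $\langle\infty',a_0,a_1,a_2\rangle$ with the code of Lemma~\ref{four}, less one
codeword on the rows $a_0,a_1,a_2$.
\item $F_2$ is $\langle\infty,a_0,a_1,a_2\rangle$ with the code of Lemma~\ref{four}, less one
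codeword on the rows $\infty,a_i,a_{i+1}$ for each $i$.
\item $F_3$ is $\langle a_0,a_1,a_2\rangle$ with the code of Lemma~\ref{three}, less one
codeword. Its remainder has two edges on each pair.
\end{itemize}

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
$u$, $r$&pieces&$N$&triangles partitioning $H'+N$\\\hline
odd, $0$&$a_i\to a_{i+1}$&$a_ia_{i+1}$&$a_0a_1a_2$, the triangles of $H'$\\\hline
odd, $1$&$a_i\to\infty$, $\langle a_0,a_1,a_2\rangle$&$2(\infty a_i)$&$\infty yz$ for $yz\in H'$\\\hline
odd, $2$&$a_i\to\infty$, $F_1$&$2(\infty a_i)$&$\infty yz$ for $yz\in H'$\\\hline
even, $0$&$a_i\to a_{i+1}$, $b_i\to a_{i+1}$&$a_ia_{i+1}$, $b_ia_{i+1}$&$a_0a_1a_2$, $a_ib_{i+1}b_{i+2}$\\\hline
even, $1$&$a_{i+1}\to b_i$, $b_i\to\infty$, $F_2$&$2(\infty a_i)$, $2(\infty b_i)$, $b_ia_{i+1}$
 &$b_0b_1b_2$, $\infty a_ib_{i+1}$, $\infty b_ia_{i+1}$\\\hline
even, $2$&$a_i\to\infty$, $b_i\to\infty$,&$2(\infty a_i)$, $2(\infty b_i)$, $a_ia_{i+1}$,
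 &$\infty yz$ for $yz\in Z$,\\
&$\langle\infty',b_i,a_{i+1}\rangle$, $F_3$&$\infty'a_i$, $\infty'b_i$
 &$\infty'a_0b_1$, $\infty'a_1a_2$, $\infty'b_2b_0$
\end{tabular}
\end{center}
Here $2(yz)$ denotes two edges on the pair $yz$, and $Z$ is the hexagon
$(a_0,a_1,b_2,b_1,b_0,a_2)$.

The remainders of the listed pieces add up to $H+N$, where $N$ is the multigraph in the third
column. The remainders of the $P$-triples form $K_{3u}-H$. Hence $M=K_{3u}+N$. The $Q$-triples
partition $K_{3u}-H'$, and the last column partitions $H'+N$. Together they give
$\mathcal T$, with parallel edges distributed arbitrarily. There are $3u\geq3$ arrows, and for
$r\geq1$ one of them ends at $\infty$. So it remains to show that $\Gamma$ is connected.

\medskip\noindent\emph{Connectedness.}
First let $u=1$, so that there are no $P$- or $Q$-triples. If $r=0$, both triangles are linked
to all three arrows. If $r\geq1$, the three arrows and the three triangles form a cycle in
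$\Gamma$, and for $r=1$ the triple piece is linked to these triangles.

Now let $u\geq2$. The nodes $P_i(x,y)$ and $Q_i(x,y)$ are linked through the pair $x_iy_i$.
If $y+c_i\neq x$, then $Q_i(x,y)$ and $P_i(x,y+c_i)$ are linked through the pair
$x_i\,\sigma(x+y+c_i)_{i+1}$. Let $y$ run through $x+c_i,x+2c_i,\ldots,x+(u-1)c_i$. This shows
that for fixed $i$ and $x$, all $P_i(x,y)$ and $Q_i(x,y)$ lie in one component. As
$P_i(x,y)=P_i(y,x)$, this component does not depend on $x$. Call it $\Gamma_i$.

A pair of $H'$ between levels $i$ and $i+1$ lies in some $P_i(x,y)$, so a listed triangle
using it belongs to $\Gamma_i$. A pair of $H$ between these levels lies in some $Q_i(x,y)$, so
a listed free piece containing it belongs to $\Gamma_i$. This accounts for all free pieces
except the arrows ending at $\infty$. We next check that $\Gamma_0=\Gamma_1=\Gamma_2$ and that
this component contains those arrows.
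\begin{itemize}
\item Let $r=0$. For odd $u$, a triangle of $H'$ belongs to every $\Gamma_i$. For even $u$,
the triangle $a_ib_{i+1}b_{i+2}$ belongs to both $\Gamma_i$ and $\Gamma_{i+1}$.
\item Let $u$ be even and $r=1$. The triangle $b_0b_1b_2$ belongs to every $\Gamma_i$. The
arrow $b_{i+1}\to\infty$ is linked to $\infty a_ib_{i+1}$, which belongs to $\Gamma_i$.
\item In the other cases let $C$ be any triangle of $H'$ if $u$ is odd, and the hexagon $Z$ of
any cell if $u$ is even. The arrows $y\to\infty$ for the vertices $y$ of $C$, and the
triangles $\infty yz$ for the edges $yz$ of $C$, form a cycle in $\Gamma$. This cycle meets
every $\Gamma_i$, because $C$ contains a pair of $H'$ between any two levels. Every arrow lies
on such a cycle.
\end{itemize}
Thus all free pieces lie in one component. Finally, every listed triangle uses an edge from
the remainder of a free piece, so it lies in this component too.
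\end{proof}

\section{Main results}

\subsection{The case of even $n$}

\begin{Lemma}\label{even}
If $n$ is even, there is a code with at least $J-\mu$ codewords.
\end{Lemma}

\begin{proof}
By Lemma~\ref{count} we need a leave with at most $2+3\mu$ edges. We combine a code on $X$
from Lemma~\ref{hole} with a code on the hole $G(r,n)$. All parities are given by
Lemma~\ref{parity}.

\smallskip\noindent\emph{Case 1: $r=0$.} Here $X=G$. The leave in Lemma~\ref{hole}(1) is empty
unless $mn\equiv6,12\pmod{24}$. In that case it has three edges, and $\mu=1$.

\smallskip\noindent\emph{Case 2: $mn\equiv2\pmod 6$.} If $mn\equiv2,8\pmod{24}$, use
Corollary~\ref{cyclic}. Otherwise $mn\equiv14,20\pmod{24}$, so $G$ is odd and $\mu=1$. Note
that $rn\equiv2\pmod6$.

If $rn\equiv2,8\pmod{24}$, the hole has a code with empty leave by Corollary~\ref{cyclic}, and
the code on $X$ leaves at most three edges. If $rn\equiv14,20\pmod{24}$, the hole is odd. Then
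$X$ is even and has a code with empty leave, so it suffices to leave three edges in the hole.
For $r=1$ this is Lemma~\ref{one}(2). For $r=2$ we have $\rho=1$. Then Lemma~\ref{one}(1)
leaves one loop at $\infty$, and Lemma~\ref{two}(1) leaves a digon in $\infty'\to\infty$.

\smallskip\noindent\emph{Case 3: $r\geq1$, $mn\not\equiv2\pmod6$ and $n\geq6$.} We claim that
the hole has a code whose leave consists of one or two loops at $\infty$. If $r=1$, then
$\rho\neq0$ and Lemma~\ref{one}(1) applies. If $r=2$, then either $\rho=2$, or $\rho=0$ and
$s\geq1$. So Lemma~\ref{one} leaves two or three loops at $\infty$, one of which has a length
$d\in S$. Take a code on $\infty'\to\infty$ that leaves a digon of gain $d$. By
Remark~\ref{basic}(2), one more codeword covers this digon and this loop. This proves the claim.

Now apply Lemma~\ref{hole}(2) to one of the uncovered loops. At most two edges of $G$ remain.

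\smallskip\noindent\emph{Case 4: $r\geq1$, $mn\not\equiv2\pmod6$ and $n\leq4$.} Here $(r,n)$
is $(1,4)$ or $(2,2)$. The hole is odd and has at most two edges, and we leave it uncovered.
If $G$ is odd, then $X$ is even and no other edge remains. If $G$ is even, at most five edges
remain. In that case either $n=4$ and $m\equiv4\pmod6$, or $n=2$ and $m\equiv5,8\pmod{12}$, so
$\mu=1$.
\end{proof}

\subsection{The case of odd $n$}

For odd $n$ the small codes can be made to leave exactly their edges of gain $0$. We place
them on the solutions of $a+b+c=\theta$ in $\Z_m$, a standard example of an extended triple
system \cite{jm}.

\begin{Lemma}\label{odd}
If $n$ is odd, there is a code with at least $J-\mu$ codewords.
\end{Lemma}

\begin{proof}
Label the rows by $\Z_m$. Put $\theta=1$ if $3\mid m$, and $\theta=0$ otherwise. For each set
$\{a,b,c\}$ of three distinct rows with sum $\theta$, listed in any one order, take the code
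\begin{equation}\label{oddthree}
\{(a,0),(b,j),(c,2j)\},\qquad j\in\Z_n\setminus\{0\},
\end{equation}
on $\langle a,b,c\rangle$. For each row $a$ with $3a\neq\theta$, put $b=\theta-2a$ and take the code
\begin{equation}\label{oddtwo}
\{(b,0),(a,j),(a,-j)\},\qquad 1\leq j\leq h,
\end{equation}
on $a\to b$. As $n$ is odd, each of these codes leaves just the edges of gain $0$ in its
subgraph. Two distinct rows $a,b$ lie together in exactly one of the subgraphs, the one
determined by $\theta-a-b$.

So the uncovered edges are those of gain $0$, which form a $K_m$, together with the loops at
row $0$ if $3\nmid m$. Apply Lemma~\ref{packing} to this $K_m$, and Lemma~\ref{one}(1) to these
loops. For $m\equiv0,1,2,3\pmod6$ at most $\varepsilon+\rho$ edges remain. For
$m\equiv4\pmod6$ the number is $\varepsilon+1+\rho$, and for $m\equiv5\pmod6$ it is $4+\rho$.
By Lemma~\ref{count}, only two cases need more work.

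\smallskip\noindent\emph{Case 1: $m\equiv4\pmod6$ and $\rho=2$.} Here $n=6s+5$. The lengths of
the two uncovered loops satisfy $6d_1=1$ and $6d_2\in\{-3,-9\}$ in $\Z_n$. Since
$\gcd(n,6)=1$, the elements $d_1$, $d_2$ and $d_1+d_2$ are units. So on
$\langle0,1,-1\rangle$ we may replace \eqref{oddthree} by
\[
\{(0,0),(1,jd_1),(-1,-jd_2)\},\qquad j\in\Z_n\setminus\{0\}.
\]
Label the packing of $K_m$ so that its uncovered star contains the pairs $\{0,1\}$ and
$\{0,-1\}$. Now replace the codeword with $j=1$ by the two codewords
\[
\{(0,0),(0,d_1),(1,d_1)\},\qquad\{(0,0),(0,-d_2),(-1,-d_2)\}.
\]
They cover the two loops, the two named edges of gain $0$, and two edges of the deleted
codeword. The leave now has $\varepsilon$ edges.

\smallskip\noindent\emph{Case 2: $m\equiv5\pmod6$ and $n\geq3$.} If $\rho=2$, then
$mn\equiv1\pmod6$ and Corollary~\ref{cyclic} applies. Let $\rho\leq1$. Since $\gcd(m,6)=1$,
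the rows $1,-2,4,-8$ are distinct and nonzero. Label the packing of $K_m$ so that its
uncovered $4$-cycle is $(1,-2,-8,4)$.

Shift the code \eqref{oddtwo} on $1\to-2$ so that it leaves the edge of gain $1$ from $1$ to
$-2$. Shift the code on $4\to-8$ so that it leaves the edge of gain $1$ from $-8$ to $4$. This
is allowed, because the edges of gain $0$ on these two pairs were uncovered. Now replace the
codeword $\{(4,0),(-2,1),(-2,-1)\}$ of the code on $-2\to4$ by
\[
\{(4,0),(1,0),(-2,1)\},\qquad\{(-2,0),(-8,0),(4,1)\}.
\]
These cover the four uncovered non-loop edges and the two non-loop edges of the deleted
codeword. The leave now consists of $1+\rho\leq2$ loops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{upper} gives $\Phi(m\times n,3,1)\leq J-\mu$. Lemmas~\ref{even} and~\ref{odd} give
the reverse inequality.
\end{proof}

\end{document}
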